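\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{fact}[teo]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\tM}{\widetilde{\calM}}
\newcommand{\hM}{\widehat{\calM}}
\newcommand{\bM}{\overline{\calM}}
\newcommand{\tDh}{\widetilde{D}_h}
\newcommand{\Vor}{\overline{\calA}_5^{V}}
\newcommand{\Perf}{\overline{\calA}_5^{P}}
\newcommand{\Matr}{\calA_5^{\operatorname{matr}}}
\newcommand{\fh}{\mathfrak{h}}
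\newcommand{\Dyn}{\mathsf{D}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title{Vanishing cycles of cubic threefolds and the extended intermediate Jacobian map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casalaina-Martin, Grushevsky, Hulek and Laza proved that the intermediate Jacobian map is regular on the wonderful compactification of the moduli space of cubic threefolds, with values in the second Voronoi compactification of $\calA_5$. Their argument passes through Prym varieties and stable reductions of plane quintics. We give a short proof that works on the threefold itself. It rests on the observation that the unimodularity condition defining matroidal cones follows from the absence of torsion in the third homology of singular cubics.
\end{abstract}

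\maketitle

A smooth cubic threefold is determined by its intermediate Jacobian, by the theorem of Clemens and Griffiths \cite{cg}. The period map
$$
IJ:\calM\to\calA_5
$$
therefore allows one to study the ten-dimensional moduli space $\calM$ of cubic threefolds by means of principally polarized abelian fivefolds. To do the same for degenerations one needs compatible compactifications of the two sides. Starting from the GIT quotient $\bM$ \cite{a} and the ball quotient model \cite{act,ls}, Casalaina-Martin and Laza \cite{cml} constructed the wonderful compactification $\tM$, whose boundary has normal crossings up to finite quotients. On the other side one has the second Voronoi compactification $\Vor$. Our purpose is to give a simple proof of the following result of Casalaina-Martin, Grushevsky, Hulek and Laza \cite[Thm.~0.1]{cmghl}.

\begin{teo}[Main theorem]\label{teo:main}
The period map $IJ:\calM\to\calA_5$ extends to a morphism $\tM\to\Vor$.
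\end{teo}

As in \cite{cmghl}, the proof also locates the image.

\begin{cor}\label{cor:matr}
This morphism takes values in the matroidal locus $\Matr$. Hence $IJ$ also extends to a morphism from $\tM$ to the perfect cone compactification $\Perf$.
\end{cor}

The proof in \cite{cmghl}, which is the only earlier one known to us, uses Prym varieties. One chooses a suitable line on a singular cubic, extends the correspondence between cubics with a line and double covers of plane quintics to the singular case, and compares the two deformation spaces and their wonderful blow-ups. The extension theorem of de Jong--Oort and Cautis \cite{djo,cautis} then gives a map to the space of admissible covers. There the indeterminacy locus of the Prym map is known from \cite{abh,vol}, and an analysis of dual graphs shows that the stable reductions of the covers of quintics avoid it.

None of these steps is needed here. The idea is easiest to see near a cubic with only nodes. The monodromy cone is generated by the squares of the vanishing cycles, and it is a second Voronoi cone as soon as every subset of these cycles spans a saturated sublattice of $H_3$. The nodes can be smoothed independently, so every such subset is the full set of vanishing cycles of another nodal cubic $X'$. The quotient of $H_3$ by its span is $H_3(X',\ZZ)$, and projection from a node shows that this group has no torsion. For $A_k$ and $D_4$-singularities the vanishing cycles have to be replaced by certain sums of them, and a little linear algebra reduces the question to the same statement about torsion.

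Several of the ingredients are known. The absence of torsion was proved by Dutta, Mattei and Shinder \cite[Prop.~3.3]{dms}, following the computation of the rational cohomology by Marquand and Viktorova \cite{marvik}; it is in the spirit of the Artin--Mumford criterion \cite{am}. We include a proof, which takes a few lines. For the Segre cubic, the matroid of the degeneration was found by Gwena \cite{g} using Pryms, and was computed from the vanishing cycles by Engel, de Gaay Fortman and Schreieder \cite[Prop.~9.3]{egfs}. Nested sets and the monomial coordinates attached to them are due to De Concini and Procesi \cite{dcp}, and the monodromy around the divisors of a wonderful blow-up was expressed through Coxeter elements in \cite{cml2}. Our last step, the passage across the divisor of the chordal cubic, is the argument of \cite[\S5]{cmghl}. What is new is the deduction of unimodularity, for all the monodromy cones at once, from the homology of the nearby singular cubics.

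\subsection*{Structure of the paper}
Section \ref{sec:comp} collects what we use about the two compactifications. In Section \ref{sec:van} we prove that vanishing lattices are saturated. Section \ref{sec:mon} is the core of the argument: it treats an arbitrary normal crossing degeneration to a cubic with $A_k$ and $D_4$-singularities. In Section \ref{sec:ext} we apply this to $\tM$.

\subsection*{Convention}
All varieties are complex, and (co)homology has integer coefficients. A sublattice is \emph{saturated} if the quotient by it is torsion-free. We write $\Delta$ for a small disk around $0\in\CC$, and $\Delta^*=\Delta\setminus\{0\}$.


\section{The wonderful compactification and the matroidal locus}\label{sec:comp}

In this section we state the properties of the source and of the target that enter the proof.

\subsection{Compactifications of the moduli space of cubic threefolds}
Let $\PP^{ss}\subset\PP^{34}$ be the set of semistable cubic threefolds, so that $\bM=\PP^{ss}\git\PGL_5$. Let $\Xi\in\bM$ be the point given by the chordal cubic, that is, by the secant variety of the rational normal quartic.

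\begin{fact}[Allcock \cite{a}]\label{F:git}
A polystable cubic threefold other than the chordal cubic has only singularities of type $A_k$ or $D_4$. The identity component of its stabilizer in $\PGL_5$ is a (possibly trivial) torus.
\end{fact}

The space $\tM$ is obtained from the toroidal compactification of the ball quotient by blowing up the irreducible strata of the nodal hyperplane arrangement. We need only the following features of this construction, which is reviewed in \cite[\S1]{cmghl}.

\begin{fact}[{Casalaina-Martin--Laza \cite[\S6]{cml}}]\label{F:tM}
The variety $\tM$ is a normal compactification of $\calM$, and the following hold.
\begin{enumerate}
\item \'Etale locally, $(\tM,\tM\setminus\calM)$ is the quotient by a finite group of a smooth variety with a normal crossing divisor. By Borel's extension theorem, $IJ$ extends to a morphism from $\tM$ to the Satake compactification $\calA_5^*$.
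\item The identity of $\calM$ extends to a morphism $\rho:\tM\to\bM$, which factors through the Kirwan blow-up $\hM\to\bM$ of $\Xi$.
\item The boundary consists of the strict transform $\tDh$ of the irreducible exceptional divisor of $\hM\to\bM$, and of divisors whose general points lie over cubics with $A_1,\dots,A_5$ or $D_4$-singularities.
\end{enumerate}
\end{fact}

By (2) the set $\rho^{-1}(\Xi)$ is the support of a Cartier divisor, and so by (3) we have
\begin{equation}\label{E:Dh}
\rho^{-1}(\Xi)=\tDh .
\end{equation}

\begin{dfn}
A \emph{chart} at $p\in\tM$ is a quasi-finite morphism $\pi:(B,b)\to(\tM,p)$ from a smooth pointed variety of dimension $10$, together with \'etale coordinates $z_1,\dots,z_{10}$ vanishing at $b$, such that $\pi$ maps $B^\circ:=\{z_1\cdots z_{10}\neq0\}$ into $\calM$. To \emph{refine} a chart is to pass to \'etale neighborhoods of $b$ and to extract roots of the $z_j$.
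\end{dfn}

Charts exist at every point by Fact \ref{F:tM}(1). Moreover, $B^\circ\to\calM$ lifts uniquely to the moduli stack of smooth cubics. Indeed, the smooth cubics with a non-trivial automorphism form a locus of dimension $7$ in $\calM$ \cite{gal}, so there is a unique lift outside a subset of codimension at least $3$. Locally the stack is a quotient $[O/K]$ with $O$ affine and $K$ finite, and a lift is a $K$-torsor with an equivariant map to $O$. The torsor extends across this subset by purity of the branch locus, and the map extends by normality. In particular $B^\circ$ carries a local system $H_3$, and a chart has commuting \emph{monodromies} $T_1,\dots,T_{10}$ around the coordinate hyperplanes at $b$.

\subsection{Unimodular systems and the extension criterion}
Let $H\cong\ZZ^{10}$ be the third homology group of a smooth cubic threefold, with its unimodular skew-symmetric intersection form. We fix the sign of the form so that the Picard--Lefschetz transformation of a vanishing cycle $\delta$ is
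$$
t_\delta(x)=x+\langle x,\delta\rangle\,\delta .
$$
The quadratic form attached to a unipotent monodromy $T$ is then $x\mapsto\langle x,Tx\rangle$.

\begin{dfn}\label{D:matr}
A \emph{unimodular system} is a finite set $U\subset H$ of pairwise orthogonal vectors such that every subset of $U$ spans a saturated sublattice. Commuting automorphisms $T_1,\dots,T_n$ of $H$ are \emph{matroidal} if there are a unimodular system $U$, an integer $d\ge1$ and numbers $a_{j,r}\geq0$ such that
$$
T_j^d(x)=x+\sum_{r\in U}a_{j,r}\langle x,r\rangle\, r\qquad\text{for all } j \text{ and all } x\in H .
$$
\end{dfn}

This property is unchanged if the $T_j$ are replaced by positive powers. For the monodromies of a chart it can therefore be checked on any refinement.

For a unimodular system $U$, the forms $\langle\,\cdot\,,r\rangle^2$ with $r\in U$ generate a cone of the second Voronoi decomposition (\cite{er}, see also \cite[Lem.~4.5]{ab}). Such cones are called matroidal. They define the partial compactification $\Matr$, which is open in both $\Vor$ and $\Perf$ \cite{mv}. A period map with unipotent monodromies extends to a toroidal compactification whenever the quadratic forms of the monodromies lie in a single cone of the decomposition (\cite{amrt}, see also \cite[\S2]{prym}). Together these standard results give the following.

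\begin{fact}\label{F:ext}
If the monodromies of a chart are matroidal, then after refinement $IJ\circ\pi$ extends to a holomorphic map from a neighborhood of $b$ to $\Matr\subset\Vor$.
\end{fact}


\section{Vanishing cycles of singular cubic threefolds}\label{sec:van}

The following lemma replaces the whole of the Prym construction.

\begin{lem}[{cf. \cite[Prop.~3.3]{dms}}]\label{L:sat}
Let $X$ be a singular cubic threefold whose singularities are isolated double points, and let $X_t$ be a nearby smooth cubic. Then the vanishing cycles of $X$ span a saturated sublattice of $H_3(X_t)$. Moreover, the total Milnor number of $X$ is at most $15$.
\end{lem}

\begin{proof}
Put a singular point at $(1:0:0:0:0)$. The equation of $X$ becomes $x_0f_2+f_3$, where $f_2\neq0$ and $f_3$ are forms in $x_1,\dots,x_4$. They are coprime, since $X$ is integral. Thus $Z=\{f_2=f_3=0\}\subset X$ is a surface with at most six components, and projection identifies $X\setminus Z$ with $\PP^3\setminus Q$, where $Q=\{f_2=0\}$. A quadric of any rank is paved by affine spaces, so $H^3(Q)=0$. As $H^4(\PP^3)\to H^4(Q)$ is injective, we get $H^4_c(\PP^3\setminus Q)=0$. Hence $H^4(X)$ embeds in $H^4(Z)$, which is free of rank at most $6$. By universal coefficients, $H_3(X)$ is torsion-free and $H_4(X)$ has rank at most $6$.

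Let $F\subset X_t$ be the disjoint union of the Milnor fibers. Each of them is homotopy equivalent to a bouquet of $3$-spheres, and collapsing each to a point gives $X$. The sequence of the pair $(X_t,F)$ thus reads
$$
0\to H_4(X_t)\to H_4(X)\to H_3(F)\to H_3(X_t)\to H_3(X)\to0 .
$$
So the image of $H_3(F)$ is saturated, and the rank of $H_3(F)$ is at most $(6-1)+10$.
\end{proof}

For the rest of this section and the next, $X$ is a cubic threefold with only $A_k$ and $D_4$-singularities. Its total Tjurina number equals its total Milnor number, and so is less than $16$. Under this bound, by du Plessis--Wall \cite[Thm.~1.1]{dpw}, the family of all cubics is a simultaneous versal deformation of the singularities of $X$. (The bound is obtained in a different way in \cite{act}.)

We can therefore use the classical description of the deformations of simple singularities \cite{bri70}, \cite[\S3]{agv}. Let $\Dyn$ be the disjoint union of the Dynkin diagrams of the singular points. Denote by $\alpha_i$, $i\in\Dyn$, the simple roots, by $W$ the Weyl group, by $\fh$ its complex reflection representation, and by $\fh^\circ\subset\fh$ the complement of the root hyperplanes. A neighborhood of $X$ in $\PP^{34}$ is the product of a polydisk with a neighborhood of $0$ in $\fh/W$, and the smooth cubics are those lying over $\fh^\circ/W$. Since $\fh^\circ$ is a cone, we obtain an action of $\pi_1(\fh^\circ/W)$ on $H$.

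We use the $\alpha_i$ as coordinates on $\fh$, and identify subsets of $\Dyn$ with full subdiagrams. For $J\subseteq\Dyn$ put
$$
C_J=\{\alpha_i=0\text{ for }i\in J,\quad \alpha_i>0\text{ for }i\notin J\}.
$$
Base points are taken in the chamber $C_\emptyset$, which is contractible. Near a point of $C_J$ the arrangement is that of the root system of $J$, in the coordinates $\alpha_i$ with $i\in J$, times a polydisk.

\begin{fact}[\cite{bri71,bs,del,agv}]\label{F:artin}
Let $\sigma_i\in\pi_1(\fh^\circ/W)$ be the meridian around the wall $C_{\{i\}}$.
\begin{enumerate}
\item The loop $\sigma_i$ acts on $H$ as $t_{\delta_i}$, where $\delta_i$ is the vanishing cycle at this wall. One has $\langle\delta_i,\delta_j\rangle=\pm1$ if $i$ and $j$ are adjacent, and $\langle\delta_i,\delta_j\rangle=0$ otherwise.
\item The local fundamental group of $\fh^\circ/W$ at a point of $C_J$ is generated by the $\sigma_i$ with $i\in J$.
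\item Let $I\subseteq\Dyn$ be connected, with Coxeter number $h$. Let $\tau_I$ be the \emph{full twist}: the small loop near a point of $C_I$ which rotates the coordinates $\alpha_i$, $i\in I$, simultaneously once around $0$. Then $\tau_I=(\prod_{i\in I}\sigma_i)^h$, for any order of the factors.
\end{enumerate}
\end{fact}

The $\delta_i$ need not be linearly independent. We therefore introduce the free lattice $V$ with basis $e_i$, $i\in\Dyn$, and the map
$$
\phi:V\to H,\qquad\phi(e_i)=\delta_i .
$$
We pull the intersection form back to $V$. Let $V_J$ be the span of the $e_i$ with $i\in J$, and let $\rad V_J$ be the radical of the form on $V_J$.

\begin{cor}\label{C:sat}
For every $J\subseteq\Dyn$ the sublattice $\phi(V_J)\subseteq H$ is saturated.
\end{cor}

\begin{proof}
We may assume $J\ne\emptyset$. Let $X'$ be a cubic close to $X$ lying over a point of $C_J$. Every branch of the discriminant at $X'$ contains one of the walls $C_{\{i\}}$, $i\in J$. So the vanishing cycles of $X'$ are, up to sign, the translates of these $\delta_i$ under the local monodromy group. By Fact \ref{F:artin}(1) and (2) this group preserves $\phi(V_J)$. Hence the vanishing cycles of $X'$ span $\phi(V_J)$, and we apply Lemma \ref{L:sat} to $X'$.
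\end{proof}


\section{Monodromy cones for cubics with $A_k$ and $D_4$-singularities}\label{sec:mon}

\subsection{Statement of the result}
This section is devoted to the following local theorem, which makes no reference to $\tM$.

\begin{teo}\label{T:local}
Let $\Delta^n\to\PP^{34}$ be a holomorphic family of cubic threefolds which is smooth over $(\Delta^*)^n$, and whose central fiber $X$ has only $A_k$ and $D_4$-singularities. Then the monodromies $T_1,\dots,T_n$ around the coordinate hyperplanes are matroidal.
\end{teo}

We first write the coordinate loops as products of full twists. Next we compute how a full twist acts on $H$. Finally we check that the vectors which occur form a unimodular system.

\subsection{Coordinate loops and nested sets}
A set $\calN$ of non-empty connected subdiagrams of $\Dyn$ is \emph{nested} if, whenever $I,I'\in\calN$ have connected union, one of them contains the other.

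\begin{lem}\label{L:nested}
Let $f:\Delta^n\to\fh$ be a holomorphic map with $f((\Delta^*)^n)\subseteq\fh^\circ$, and let $\gamma_1,\dots,\gamma_n\in\pi_1(\fh^\circ/W)$ be the images of the coordinate loops. Then there are a nested set $\calN$ and integers $m_{I,j}\ge0$ such that the $\tau_I$, $I\in\calN$, commute and, up to simultaneous conjugation,
$$
\gamma_j=\prod_{I\in\calN}\tau_I^{m_{I,j}}\qquad(j=1,\dots,n).
$$
\end{lem}

\begin{proof}
\emph{Step 1: reduction to a monomial map.}
For a root $\alpha$, the function $\alpha\circ f$ vanishes only on coordinate hyperplanes. So $\alpha\circ f=u_\alpha z^{v(\alpha)}$ with $u_\alpha$ a unit and $v(\alpha)\in\ZZ_{\ge0}^n$. Multiplying $f$ by a general constant of absolute value one, we may assume that $\re u_\alpha(0)\ne0$ for all $\alpha$. The roots with $\re u_\alpha(0)>0$ are those which are positive on $\re f(\epsilon,\dots,\epsilon)$ for small $\epsilon>0$. After composing $f$ with an element of $W$, they are therefore the positive roots.

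Write $u_i$ and $v_i=(v_{i1},\dots,v_{in})$ for $u_{\alpha_i}$ and $v(\alpha_i)$, and order $\ZZ^n$ componentwise. For a positive root $\alpha=\sum_{i\in J}c_i\alpha_i$, with all $c_i>0$, we have
$$
u_\alpha z^{v(\alpha)}=\sum_{i\in J}c_iu_iz^{v_i}.
$$
If $w$ is a minimal element of $\{v_i\}_{i\in J}$, then the coefficient of $z^w$ on the right has positive real part, so $w\ge v(\alpha)$. On the other hand $z^{v(\alpha)}$ is divisible by some $z^{v_i}$ with $i\in J$. Hence $v(\alpha)$ is the \emph{least} element of $\{v_i\}_{i\in J}$.

Now define $f_t$, for $0\le t\le1$, by $\alpha_i\circ f_t=((1-t)u_i+t)z^{v_i}$. For every positive root $\alpha$, the function $z^{-v(\alpha)}(\alpha\circ f_t)$ is holomorphic and has positive real part at $0$. After shrinking $\Delta$, all the $f_t$ thus map $(\Delta^*)^n$ into $\fh^\circ$. So we may assume that $\alpha_i\circ f=z^{v_i}$.

\smallskip
\emph{Step 2: the nested set.}
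Let $m_{I,j}$ be the number of integers $m\geq1$ for which $I$ is a connected component of $\{i\in\Dyn: v_{ij}\ge m\}$, and let $\calN$ consist of the $I$ with some $m_{I,j}>0$. Then $v_{ij}=\sum_{I\ni i}m_{I,j}$.

Every connected $J\subseteq\Dyn$ is the support of a positive root. By Step 1 it has a vertex $i(J)$ with $v_{i(J)}\le v_k$ for all $k\in J$. By the definition of $\calN$,
\begin{equation}\label{E:least}
i(J)\in I\in\calN\quad\Longrightarrow\quad J\subseteq I .
\end{equation}
Taking $J=I\cup I'$, we see that $\calN$ is nested.

\smallskip
\emph{Step 3: the loops.}
Fix a small $\epsilon>0$ and put $|v_i|=\sum_jv_{ij}$. For $s=(s_I)_{I\in\calN}$ with $|s_I|\le1$, define $y(s)\in\fh$ by
$$
\alpha_i(y(s))=\epsilon^{|v_i|}\prod_{I\ni i}s_I .
$$
Suppose that all $s_I\neq0$, let $\alpha$ be a positive root with support $J$, and let $k\in J$. By \eqref{E:least}, the ratio $\alpha_k/\alpha_{i(J)}$ at $y(s)$ equals $1$ if $v_k=v_{i(J)}$, and has absolute value at most $\epsilon$ otherwise. Hence $\alpha(y(s))\ne0$. Thus $y$ maps the product of the punctured disks $0<|s_I|\le1$ into $\fh^\circ$.

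The coordinate loops of this product commute. The image of the $I$-th one is $\tau_I$, as one sees by letting its radius tend to $0$. Finally, the $j$-th coordinate loop through $(\epsilon,\dots,\epsilon)$ is mapped by $f$ to the loop $y(s)$ with $s_I=\zeta^{m_{I,j}}$, $|\zeta|=1$. This gives the formula for $\gamma_j$.
\end{proof}

\subsection{The action of a full twist}
Since $\Dyn$ is a forest, we can choose the signs of the $\delta_i$ as follows. On a component of type $A_k$, with its vertices numbered consecutively, $\langle e_i,e_{i+1}\rangle=1$. On a component of type $D_4$, with center $0$ and ends $1,2,3$, we have $\langle e_i,e_0\rangle=1$ for $i=1,2,3$. To a connected $I\subseteq\Dyn$ we attach a set $S_I\subset\rad V_I$, whose elements matter only up to sign:
$$
S_I=\begin{cases}
\emptyset&\text{if $I$ has type $A_k$ with $k$ even},\\
\{e_l+e_{l+2}+\dots+e_{l+2m}\}&\text{if $I=\{l,l+1,\dots,l+2m\}$ in a component of type $A$},\\
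\{e_i\}&\text{if $I=\{i\}$ in a component of type $D_4$},\\
\{e_i-e_j\}&\text{if $I=\{i,0,j\}$ in a component of type $D_4$},\\
\{e_1-e_2,\ e_1-e_3,\ e_2-e_3\}&\text{if $I$ has type $D_4$}.
\end{cases}
$$
In the three middle cases $I$ has type $A_k$ with $k$ odd, and $S_I$ consists of a generator of $\rad V_I$. The next lemma is the homological form of the chain and star relations between Dehn twists (see \cite{fm}). We check it directly.

\begin{lem}\label{L:twist}
For $x\in H$ one has $\tau_I^2(x)=x+4\sum_{r\in S_I}\langle x,\phi(r)\rangle\,\phi(r)$.
\end{lem}

\begin{proof}
Let $I$ have type $A_k$, so that $h=k+1$. For this computation, number its vertices $1,\dots,k$ and take the signs with $\langle\delta_i,\delta_{i+1}\rangle=1$. By Fact \ref{F:artin}, $\tau_I^2$ acts as $c^{2h}$, where $c=t_{\delta_k}\cdots t_{\delta_1}$. Put $a_i=\langle x,\delta_i\rangle$ for $i\le k$ and $a_h=-(a_1+\dots+a_k)$, and read these indices modulo $h$. Then
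$$
cx=x+\sum_{i=1}^k(a_1+\dots+a_i)\,\delta_i ,
$$
and so passing from $x$ to $cx$ replaces each $a_i$ by $-a_{i+1}$. Therefore
$$
c^{2h}x=x+\sum_{i=1}^k(\bar a_1+\dots+\bar a_i)\,\delta_i,\qquad\text{where}\quad\bar a_i=\sum_{m=0}^{2h-1}(-1)^ma_{i+m}.
$$
If $k$ is even, the terms with indices $m$ and $m+h$ cancel, and $c^{2h}x=x$. If $k$ is odd, put $\delta=\delta_1+\delta_3+\dots+\delta_k$. Then $\bar a_i=4(-1)^{i-1}\langle x,\delta\rangle$, and $c^{2h}x=x+4\langle x,\delta\rangle\delta$.

Let $I$ have type $D_4$, so that $h=6$, and take $c=t_{\delta_0}t_{\delta_1}t_{\delta_2}t_{\delta_3}$. Put $a_i=\langle x,\delta_i\rangle$ and $s=a_1+a_2+a_3$. Then $cx=x+\sum_{i=1}^3a_i\delta_i+(a_0+s)\delta_0$. For $i=1,2,3$, the pairings with $(\delta_i,\delta_0)$ of the vectors $x$, $cx$, $c^2x$ are
$$
(a_i,\ a_0),\qquad(a_i-a_0-s,\ a_0+s),\qquad(a_i+a_0,\ -2a_0-s).
$$
Adding the three increments gives
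$$
c^3x=x+\sum_{i=1}^3(3a_i-s)\,\delta_i=x+\sum_{1\le i<j\le3}\langle x,\delta_i-\delta_j\rangle(\delta_i-\delta_j).
$$
The differences $\delta_i-\delta_j$ are pairwise orthogonal, so the formula for $c^{12}$ follows.
\end{proof}

\subsection{Unimodularity}

\begin{pro}\label{P:unimod}
Let $\calN$ be a nested set and let $S=\bigcup_{I\in\calN}S_I$. Then $\phi(S)$ is a unimodular system.
\end{pro}

\begin{proof}
If $I\subseteq I'$, then $S_I$ is orthogonal to $S_{I'}\subset\rad V_{I'}$. Two members of $\calN$ neither of which contains the other are disjoint and not adjacent. So the vectors of $S$ are pairwise orthogonal.

Let $L\subseteq V$ be the span of a subset $S'\subseteq S$. We have to show that $\phi(L)$ is saturated. It is enough to find $J\subseteq\Dyn$ such that
\begin{equation}\label{E:good}
\rad V_J\subseteq L\subseteq V_J\qquad\text{and}\qquad V_J/L\ \text{ is torsion-free}.
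\end{equation}
Indeed, the kernel of $\phi$ on $V_J$ lies in $\rad V_J$. So $\phi(V_J)/\phi(L)\cong V_J/L$ is then torsion-free, as is $H/\phi(V_J)$ by Corollary \ref{C:sat}. We are also free to move $L$ first by transvections $t_{e_i}$ of $V$, because $\phi\circ t_{e_i}=t_{\delta_i}\circ\phi$. Now $L$ is a direct sum over the components of $\Dyn$, and each $t_{e_i}$ affects only one summand. To establish \eqref{E:good} we may thus assume that $\Dyn$ is connected.

\smallskip
\emph{Type $A_k$.} Let $J$ be the union of the intervals $I\in\calN$ whose vector belongs to $S'$. As $\calN$ is nested, the components of $J$ are the maximal ones among these intervals. Hence $\rad V_J\subseteq L\subseteq V_J$. The vectors of $S'$ have entries $0$ and $1$, and the supports of any two are either disjoint or contained one in the other. From each vector subtract those whose supports are maximal among the ones strictly contained in its own. This gives generators of $L$ with entries $0$ and $1$ and with disjoint supports. So $V_J/L$ is torsion-free.

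\smallskip
\emph{Type $D_4$.} Here $S'$ consists of some basis vectors and some of the three differences. If it contains no difference, then $L$ is itself of the form $V_J$. If it contains at least two, then $L\supseteq\rad V$. The quotient $L/\rad V$ is spanned by part of the basis $\bar e_0$, $\bar e_1=\bar e_2=\bar e_3$ of $V/\rad V$, and we take $J=\Dyn$.

Suppose that $S'$ contains exactly one difference, say $e_1-e_2$. If it also contains $e_1$ or $e_2$, then $L$ is again of the form $V_J$. Otherwise $L$ is spanned by $e_1-e_2$ and at most one of $e_0$ and $e_3$, since these two are not orthogonal. The map $t_{e_3}t_{e_0}$ fixes $e_1-e_2$ and sends $e_3$ to $e_0$. So we may assume that $e_3$ does not occur, and we take $J=\{1,0,2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
After shrinking $\Delta$, the family gives a map $\Delta^n\to\fh/W$ sending $(\Delta^*)^n$ into $\fh^\circ/W$. After the base change $z_j\mapsto z_j^{|W|}$, its restriction to $(\Delta^*)^n$ lifts to $\fh^\circ$. The lift is bounded, so it extends to a holomorphic map $f:\Delta^n\to\fh$. By Lemmas \ref{L:nested} and \ref{L:twist}, and since the vectors involved are pairwise orthogonal, we have up to simultaneous conjugation
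$$
T_j^{2|W|}(x)=x+4\sum_{I\in\calN}m_{I,j}\sum_{r\in S_I}\langle x,\phi(r)\rangle\,\phi(r)
$$
for a nested set $\calN$. The vectors $\phi(r)$ form a unimodular system by Proposition \ref{P:unimod}.
\end{proof}


\section{Extending the intermediate Jacobian map over $\tM$}\label{sec:ext}

It remains to show that the monodromies of every chart of $\tM$ are matroidal, and to descend the resulting extensions.

\subsection{Away from the chordal divisor}
To apply Theorem \ref{T:local} we need a family of cubics over the whole chart. The following lemma provides it. It is a version, in several parameters, of semistable reduction in GIT (cf.\ \cite[Prop.~2.1]{shah}).

\begin{lem}\label{L:family}
Let $p\in\tM\setminus\tDh$. After refining a given chart at $p$, the morphism $\rho\circ\pi:B\to\bM$ lifts to $\PP^{ss}$. The resulting family of cubics is smooth over $B^\circ$, and its fiber over $b$ has only $A_k$ and $D_4$-singularities.
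\end{lem}

\begin{proof}
By \eqref{E:Dh}, the polystable cubic $X_0$ over $\rho(p)$ is not the chordal cubic. Let $G$ be its stabilizer. The identity component $\TT$ of $G$ is a torus by Fact \ref{F:git}. Luna's slice theorem \cite{luna} gives a $G$-invariant locally closed affine subvariety $Y\subset\PP^{ss}$ through $X_0$ such that $Y\git G\to\bM$ is \'etale, and such that the stack $[Y/G]$ is the pull-back of $[\PP^{ss}/\PGL_5]$ along this map.

After refinement $\rho\circ\pi$ lifts to $Y\git G$. The map from $B^\circ$ to the moduli stack then gives a $G$-torsor over $B^\circ$ with an equivariant map to $Y$. By Abhyankar's lemma the associated $G/\TT$-torsor becomes trivial on a refinement, so the structure group reduces to $\TT$. A $\TT$-torsor is a tuple of line bundles. These extend to the smooth variety $B$, and so are trivial near $b$. We obtain a lift $f:B^\circ\to Y$ of $B\to Y\git G$.

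We now remove the poles of $f$ by acting with $\TT$. We may assume that each divisor $\{z_j=0\}$ is irreducible. Choose generators of the algebra $\CC[Y]$ which are $\TT$-eigenfunctions. Let $y_a$ be those which do not pull back to zero, with characters $\chi_a$, and let $d_{aj}$ be the order of $f^*y_a$ along $\{z_j=0\}$. Suppose that $\sum_an_a\chi_a=0$ with integers $n_a\geq0$. Then $\prod_ay_a^{n_a}$ is $\TT$-invariant, hence integral over $\CC[Y]^G$. Its pull-back is therefore regular on $B$, which means that $\sum_an_ad_{aj}\ge0$ for all $j$. By Farkas' lemma there are rational cocharacters $\lambda_j$ of $\TT$ with
$$
d_{aj}+\chi_a(\lambda_j)\ge0\qquad\text{for all } a \text{ and } j .
$$
After extracting roots of the $z_j$ we may take the $\lambda_j$ integral. Then $\prod_j\lambda_j(z_j)\cdot f$ has no poles, and is the required lift $B\to Y\subset\PP^{ss}$.

The fibers over $B^\circ$ are unchanged up to isomorphism. The orbit closure of the fiber over $b$ contains $X_0$. The singularities of this fiber are thus deformations of those of $X_0$, and so are of type $A_k$ or $D_4$.
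\end{proof}

Combined with Theorem \ref{T:local}, this yields:

\begin{cor}\label{C:away}
The monodromies of every chart at a point of $\tM\setminus\tDh$ are matroidal.\qed
\end{cor}

\subsection{Along the chordal divisor}
Here we follow \cite[\S5]{cmghl}. The input is a theorem of Collino \cite{col}: along a general pencil degenerating to the chordal cubic, the intermediate Jacobians converge in $\calA_5$, namely to a hyperelliptic Jacobian.

\begin{pro}\label{P:chordal}
The monodromies of every chart at a point of $\tDh$ are matroidal.
\end{pro}

\begin{proof}
By Collino's theorem and \eqref{E:Dh}, the morphism $\tM\to\calA_5^*$ sends some point of $\tDh$ into $\calA_5$. As $\tDh$ is irreducible, the same holds for its general point.

Number the coordinates so that $\pi^{-1}(\tDh)=\{z_1\cdots z_m=0\}$ near $b$. For $j\le m$, the period map has a limit in $\calA_5$ at the general point of $\{z_j=0\}$, and so $T_j$ has finite order. Now consider the point $b'$ near $b$ with $z_1=\dots=z_m=\epsilon$ and $z_{m+1}=\dots=z_{10}=0$. Recentering the coordinates there, we get a chart at $\pi(b')\notin\tDh$ with monodromies $1,\dots,1,T_{m+1},\dots,T_{10}$. These are matroidal by Corollary \ref{C:away}, and they are positive powers of $T_1,\dots,T_{10}$.
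\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{teo:main} and Corollary \ref{cor:matr}]
Let $p\in\tM$. By Corollary \ref{C:away}, Proposition \ref{P:chordal} and Fact \ref{F:ext}, there is a chart at $p$ such that $IJ\circ\pi$ extends near $b$ to a holomorphic map $\Phi$ with values in $\Matr$. The map $\pi$ is open in the classical topology, since it is a quasi-finite map to a normal variety of the same dimension. Hence $IJ(q)$ tends to $\Phi(b)$ as $q\in\calM$ tends to $p$.

The closure of the graph of $IJ$ in $\tM\times\Vor$ thus has exactly one point over each $p$. It is proper and birational over the normal variety $\tM$, so by Zariski's main theorem it is the graph of a morphism $\tM\to\Vor$. This morphism takes values in $\Matr$, which is also an open subset of $\Perf$.
\end{proof}


\end{document}
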